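\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Definition}{Definition}
\newtheorem*{Fact}{Fact}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbf{P}_b}
\newcommand{\Ps}{\mathbf{P}_s}
\newcommand{\E}{\mathbb{E}}
\title{Efficiency and Delay in Reputational Bargaining\\ with Technology Adoption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract:} In the model of Pei and Vairo, a seller privately chooses a technology and then engages in reputational bargaining with a buyer. With two technologies, I find the exact set of limiting equilibrium outcomes for all parameters outside a few boundary cases. This gives necessary and sufficient conditions for under-adoption and for delay. Contrary to one part of their main theorem, delay can persist under almost full adoption, and it can waste more than the net gain from adopting. For any finite menu of technologies and any discount rates, I find the exact condition for efficient adoption followed by immediate trade at the Rubinstein price. With three technologies, under-adoption can occur however close the production costs are.

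\section{Introduction}\label{sec1}
Consider a supplier who can pay to cut his production cost without his client's knowledge. Gul (2001) shows that such secrecy can solve the hold-up problem when offers are revised frequently. Pei and Vairo (2022, henceforth PV) show that the problem returns when both sides can build reputations for being obstinate, as in Abreu and Gul (2000).

The main result of PV, their Theorem 2, gives a sufficient condition for under-adoption in some equilibrium and a stronger one for under-adoption in all equilibria. Between the two lies a region in which they leave open whether an efficient equilibrium exists. The theorem also asserts that delay vanishes whenever the cost saving is small.

Theorem \ref{T1} below determines the whole set of limiting adoption probabilities and payoffs. If adoption is cheap, the seller adopts and trades at once at the Rubinstein price. Otherwise the set consists of the under-adoption outcome of PV, when it exists, and an explicit polygon of outcomes with full adoption, which may be empty.

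Two consequences follow. First, a socially valuable technology is under-adopted in \textit{every} limiting equilibrium \textit{if and only if} its adoption cost exceeds both half of the cost saving and half of the surplus under the old technology. This settles the open region, which contains both cases. Second, the no-delay assertion is false. For every cost saving, however small, an interval of adoption costs admits equilibria with non-vanishing delay.

The new equilibria rely on sellers who almost never appear. As the probability of commitment types vanishes, the probability of non-adoption may vanish too, but far more slowly. A seller who holds out for long is then thought to have a high cost. This lets a sizeable fraction of adopters make a tough demand and wait.

Theorem \ref{T2} allows any finite menu and unequal discount rates. One inequality per technology decides whether efficient adoption with immediate trade at the Rubinstein price is the only limit or is not a limit at all. Theorem \ref{T3} shows that a third technology, unused in the limit, can cause under-adoption when all cost savings are small. This contradicts the first part of PV's Theorem 4.

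Section \ref{sec2} describes the model, Section \ref{sec3} treats two technologies, Section \ref{sec4} treats general menus, and Section \ref{sec5} concludes. Proofs are in the appendices.

\paragraph{Bargaining \& Reputations:} I use the solution of the war of attrition in Abreu and Gul (2000), extended to several rational types by Abreu, Pearce and Stacchetti (2015) and PV. Fanning (2023) studies privately known values drawn from an exogenous distribution. PV point out that an endogenous distribution may degenerate as commitment becomes unlikely, so that results for a fixed distribution do not apply. The analysis here starts from their observation and keeps track of the rates at which the probabilities vanish.

\paragraph{Hold-Up Problem:} In Grossman and Hart (1986) investment is observable, bargaining is efficient, and the loss comes from under-investment. In Gul (2001) hiding the investment removes that loss. Here, hiding it can restore efficient investment and still leave welfare below its level under observability.

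\section{The Baseline Model}\label{sec2}
The model is that of PV. A buyer (she) values an object at $1$. A seller (he) privately chooses between production cost $\theta_2$, which is free, and production cost $\theta_1$, which requires an adoption cost $c>0$. Here $0<\theta_1<\theta_2<1$. I call a rational seller with cost $\theta_j$ \textit{type $j$}, and write $\pi_j$ for the probability of that choice.

The buyer offers $p\in[0,1]$. The seller accepts or demands $q\in(p,1]$. A demand starts a continuous-time war of attrition, in which a player who concedes takes the other's price. Simultaneous concessions lead to the average price, and a concession by the seller at time $0$ counts as acceptance. Trade at time $\tau$ and price $\tilde p$ gives the buyer $e^{-r\tau}(1-\tilde p)$ and type $j$ the payoff $e^{-r\tau}(\tilde p-\theta_j)$, gross of the adoption cost.

Independently, each player is a commitment type with probability $\varepsilon$. Such a type insists on a price drawn from $\mu_b\in\Delta(\Pb)$ or $\mu_s\in\Delta(\Ps)$. The sets $\Pb,\Ps\subset[0,1]$ are compact and countable, each of their points has positive weight, and $1$ is an accumulation point of $\Ps$. I call $(\Pb,\Ps,\mu_b,\mu_s)$ a \textit{perturbation}. Its \textit{mesh} $\nu$ is the largest distance from a point of $[0,1]$ to either set. The solution concept is Perfect Bayesian equilibrium.

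The \textit{outcome} of an equilibrium is $(\pi,W,U)$, where $W$ is the rational buyer's payoff and $U$ is the rational seller's payoff net of adoption costs.

\begin{Definition}
A \emph{limit outcome} is a limit of points $o^k$, where $o^k$ is an accumulation point as $\varepsilon\to0$ of equilibrium outcomes under a fixed perturbation with mesh $\nu^k$, and $\nu^k\to0$.
\end{Definition}

This is PV's order of limits. By compactness, the limit outcomes form the smallest closed set with the following property: for every $\eta>0$, every perturbation of small enough mesh, and all small enough $\varepsilon$, every equilibrium outcome is within $\eta$ of the set.

\section{Analysis \& Results}\label{sec3}
Let $\Delta\equiv\theta_2-\theta_1$. Let $p_j\equiv\frac{1+\theta_j}{2}$ be the Rubinstein price under cost $\theta_j$, and let $s_j\equiv\frac{1-\theta_j}{2}$ be each player's surplus at that price. The seller never adopts if $c>\Delta$, so assume $c<\Delta$. The \textit{welfare loss} of an outcome is
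\[
\Lambda\equiv 1-\theta_1-c-W-U,
\]
and the outcome is \textit{efficient} if $\Lambda=0$. If $\pi_1=1$, the expected delay $1-\E[e^{-r\tau}]$ equals $\Lambda/(1-\theta_1)$. Define
\[
\underline c\equiv\Delta\max\Big\{\frac12,\frac{s_1}{s_1+\Delta}\Big\},\qquad
c^*\equiv\Delta\max\Big\{\frac12,\frac{s_2}{s_1}\Big\},\qquad
\overline c\equiv\frac{\max\{\Delta,1-\theta_2\}}{2}.
\]
All three equal $\Delta/2$ if $\Delta\ge s_1$. Otherwise $\underline c<c^*<\overline c$.

\begin{Theorem}\label{T1}
Suppose $c<\Delta$ and $c\notin\{\underline c,c^*,\overline c\}$.
\begin{enumerate}
\item If $c<\underline c$, the only limit outcome has $\pi_1=1$, $W=s_1$ and $\Lambda=0$.
\item A limit outcome with $\pi_1<1$ exists if and only if $\Delta>s_2$ and $c>c^*$. It is unique, with
\begin{equation}\label{under}
\pi_1=\pi^*\equiv\frac{s_2}{\min\{\Delta,s_1\}},\qquad W=s_2,\qquad
U=s_2\Big(1+\frac{(\Delta-c)(2c^*-\Delta)}{\Delta(\Delta-c^*)}\Big).
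\end{equation}
\item If $c>\underline c$, the limit outcomes with $\pi_1=1$ are exactly those with $W\ge\max\{s_2,\Delta\}$, $\Lambda\ge0$, and
\begin{equation}\label{polygon}
\frac{(\Delta-c)(2s_1-W)-c\Delta}{\Delta^2}\ \le\ \frac{\Lambda}{s_1+\Delta}\ \le\ \frac{\Delta(2s_1-c)-(\Delta+c)W}{\Delta(2s_1+\Delta)}.
\end{equation}
This polygon has non-empty interior if $c<\overline c$ and is empty if $c>\overline c$.
\end{enumerate}
\end{Theorem}

The proof is in Appendices \ref{appC} and \ref{appD}. Outcome (\ref{under}) and the condition for its existence are due to PV. The threshold $\underline c$, the threshold $\overline c$ and the polygon are new. When the polygon is non-empty, its point with the highest $W$ has $\Lambda=0$, which gives the following.

\begin{Corollary}
Under the assumptions of Theorem \ref{T1}, all limit outcomes are efficient if $c<\underline c$. Efficient and inefficient ones coexist if $\underline c<c<\overline c$. If $c>\overline c$, the only limit outcome is (\ref{under}).
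\end{Corollary}

PV prove the last conclusion when $p_1<\theta_2$, that is, $\Delta>s_1$. Their open region is $s_2<\Delta<s_1$ and $c^*<c<\Delta$. There $\overline c=s_2$ lies strictly between $c^*$ and $\Delta$, and it separates the costs that admit an efficient limit from those that do not.

Setting $W=s_2$ in (\ref{polygon}) gives the worst outcome when the cost saving is small.

\begin{Corollary}\label{cor2}
If $\Delta\le s_2$, $\underline c<c<\Delta$ and $c\neq c^*$, every limit outcome has full adoption. The largest welfare loss is $\frac{s_1+\Delta}{2\Delta}(\Delta-c)$, which exceeds the net gain from adoption $\Delta-c$.
\end{Corollary}

In that outcome, welfare is lower than if the technology did not exist. It is also lower than under observable adoption, where the seller does not adopt because $c>\Delta/2$.

For some intuition, let $\theta_1=0.2$, $\theta_2=0.4$ and $c=0.15$. Suppose the buyer offers $p_1=0.6$ and the seller demands slightly less than $0.8$. While adopters are conceding, she builds reputation about twice as fast as he does. While non-adopters are conceding, she builds it slightly more slowly. If $\pi_2$ is of order $\varepsilon^a$, the first stage takes a fraction $a$ of the race, so a suitable small $a$ produces a tie. Half of the adopters can then make this demand and wait, while the other half accept.

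The buyer now earns $0.3$ from offering $0.6$, just as she does from offering $p_2=0.7$. Adoption is worth $2/15$ to the seller after the low offer and $1/5$ after the high one. He is therefore indifferent if she makes the low offer with probability $3/4$. Adoption is almost certain, yet expected delay is $3/32$ and welfare is $0.575$, against $0.6$ without the technology.

\paragraph{Remarks:} Corollary \ref{cor2} contradicts the statement about delay in part 1 of PV's Theorem 2, though not its statement about adoption. The proof of their Lemma 9, reused in their Lemma 10, passes from $\pi_1=1$ to $\pi_1\to1$ using continuity of payoffs in $\pi$ for fixed $\varepsilon$. That continuity is not uniform in $\varepsilon$. The equilibria in Appendix \ref{appD} use suitably chosen sets $\Pb$ and $\Ps$. These sets do not depend on $\varepsilon$, and the weights on them are arbitrary.

\section{Extension: General Menus of Technologies}\label{sec4}
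Now let there be $n$ technologies, with production costs $0<\theta_1<\dots<\theta_n<1$ and adoption costs $c_1>\dots>c_n=0$. Assume that technology $1$ uniquely minimizes $\theta_j+c_j$.\footnote{Only uniqueness is a restriction. Lowering the production cost by $d$ raises the seller's bargaining payoff by at most $d$. Hence technologies with a lower production cost than the efficient one are never chosen.} Let the buyer and the seller discount at rates $r_b$ and $r_s$, and put $\gamma\equiv r_s/r_b$. The Rubinstein price $p_j$ solves $1-p_j=\gamma(p_j-\theta_j)$. The \textit{benchmark outcome} has $\pi_1=1$, $W=1-p_1$ and $U=p_1-\theta_1-c_1$. For $j\ge2$, let
\[
\chi_j\equiv\min_{i<j}\frac{c_i-c_j}{\theta_j-\theta_i},\qquad q_j^*\equiv\min\{1,\,p_1+\gamma(\theta_j-\theta_1)\}.
\]

\begin{Theorem}\label{T2}
Limit outcomes exist. If
\begin{equation}\label{H}
p_1-\theta_1-c_1>\chi_j(q_j^*-\theta_j)-c_j
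\end{equation}
for every $j\ge2$, the benchmark outcome is the only limit outcome. If the reverse strict inequality holds for some $j$, the benchmark outcome is not a limit outcome.
\end{Theorem}

The proof is in Appendix \ref{appB}. Against the offer $p_1$, the price $q_j^*$ is the most that type $j$ can demand without losing the reputation race. If he traded with discounted probability above $\chi_j$, he would rather have bought a better technology. Condition (\ref{H}) says that this price and this probability together pay less than the benchmark. For $n=2$ and $\gamma=1$ it reduces to $c<\underline c$.

With two technologies, under-adoption requires $\Delta>s_2$. Part 1 of PV's Theorem 4 states the analogous conclusion for every finite menu. It fails with three technologies.

\begin{Theorem}\label{T3}
Let $n=3$, $r_b=r_s$ and $\theta_3-\theta_1\le\frac{1-\theta_3}{2}$. For a non-empty open set of adoption costs $(c_1,c_2)$, technology $1$ is uniquely efficient and some limit outcome has $\pi_2>0$ and $\pi_3=0$.
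\end{Theorem}

The proof is in Appendix \ref{appD}. The rare type $3$ makes a tough demand credible, and all of type $2$ joins him. Type $2$ then trades with delay, which lowers the value to him of further cost reduction.

\section{Concluding Remarks}\label{sec5}
In this model, a technology chosen with vanishing probability can affect the price, the delay, and the choice among the other technologies. Three questions remain open. I have not described the limit outcomes at the threshold values of $c$. Theorem \ref{T1} describes the limits over all perturbations, and not which of them arise under a given one. Finally, for $n\ge3$ I have not described the limit outcomes when (\ref{H}) fails, nor shown that one of them must then be inefficient.

\appendix
\section{Lemmas: The Structure of Continuation Equilibria}\label{appA}
Appendices \ref{appA} and \ref{appB} use the model of Section \ref{sec4}. Fix an offer $p\in\Pb$, made by the rational buyer with probability $\sigma(p)$. Her reputation is
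\[
z=\frac{\varepsilon\mu_b(p)}{\varepsilon\mu_b(p)+(1-\varepsilon)\sigma(p)}\ge\varepsilon\mu_b(p).
\]
Type $j$ has mass $m_j\equiv(1-\varepsilon)\pi_j$, and the commitment type demanding $q$ has mass $e_q\equiv\varepsilon\mu_s(q)$. Type $j$ is \textit{used} if $\pi_j>0$. He is \textit{flexible} if $\theta_j<p$, and \textit{inflexible} otherwise. Let $W(p)$ be the buyer's payoff from $p$. Let $V_j$ be the best bargaining payoff of type $j$, whether or not he is used. As a function of the production cost, this payoff is convex and $1$-Lipschitz.

I take the following from Abreu and Gul (2000), Abreu, Pearce and Stacchetti (2015), and Lemmas 2 and 3 of PV. Unequal discount rates change only the constants in the concession rates.

\begin{Fact}
Let $z<1$ and $p<q<1$. Suppose that after $q$ the seller is committed or inflexible with positive probability. Then the rational buyer and the flexible types finish conceding at a common finite time $T$. At most one player concedes with positive probability at time $0$, and there are no later atoms. On $(0,T)$ the seller concedes at rate $\frac{r_b(1-q)}{q-p}$, with flexible types conceding in increasing order of cost. While type $j$ concedes, the buyer concedes at rate $\frac{r_s(p-\theta_j)}{q-p}$. If instead the seller is surely flexible and $z>0$, he concedes at once.
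\end{Fact}

Three boundary cases are simple. If $z=1$, flexible types accept. If $z>0$, a flexible type who demands $1$ concedes at once: he concedes eventually, and the buyer, who gains nothing by conceding, outwaits him. After an offer outside $\Pb$, $z=0$ forces $T=0$. Every type can then obtain prices arbitrarily close to $1$, so the buyer gets at most $\varepsilon$.

After a demand $q$, let $B(t)$ be the probability that the buyer has not conceded by $t$, and let $S(t)$ be the mass of sellers who demanded $q$ and have not conceded. If type $j$ is conceding throughout $(t,t')$, the Fact gives
\begin{equation}\label{race}
\frac{S(t)}{S(t')}=\Big(\frac{B(t)}{B(t')}\Big)^{\kappa_j(q)},\qquad \kappa_j(q)\equiv\frac{1-q}{\gamma(p-\theta_j)}.
\end{equation}

One concave function determines play after all demands. If some used type is flexible, let
\[
R(x)\equiv\min_j\,(V_j+\theta_jx),\qquad \hat p\equiv R(1)\ge p,
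\]
where the minimum is over used flexible types and $x\in[0,1]$. Let
\[
b_q(x)\equiv\frac{q-\hat p}{q-p}\exp\Big(-\int_x^1\frac{p-R'(\xi)}{q\xi-R(\xi)}\,d\xi\Big)\quad\text{if } qx>R(x),
\]
and $b_q(x)\equiv0$ otherwise. Where it is positive, $b_q(x)$ is strictly increasing in both $x$ and $q$. Comparing the integrand with the derivative of $\log(q\xi-R(\xi))$ gives, on that region,
\begin{equation}\label{sandwich}
\frac{qx-R(x)}{q-p}\le b_q(x)\le\Big(\frac{qx-R(x)}{q-p}\Big)^{d},\qquad d\equiv\min_{\theta_j<p}\frac{p-\theta_j}{1-\theta_j}.
\end{equation}

\begin{Lemma}\label{L1}
Let $0<z<1$. Inflexible types demand $1$, and flexible types either accept or demand a price in $\Ps\cap(p,1)$. Suppose some used type is flexible, and let $q\in\Ps\cap(p,1)$. If $b_q(1)\le z$, then $T=0$. Otherwise there is a path $x(t)$, decreasing from $1$ to the solution $x_q$ of $b_q(x_q)=z$, such that type $j$ concedes while $R'(x(t))=\theta_j$, and
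\begin{equation}\label{path}
B(t)=b_q(x(t)),\qquad S(t)=e_q\exp\Big(\int_{x_q}^{x(t)}\frac{1-q}{\gamma(q\xi-R(\xi))}\,d\xi\Big).
\end{equation}
\end{Lemma}

That inflexible types demand $1$ is Lemma 1 of PV. The representation gives another proof.

\begin{proof}
Take any $q$ to which the first part of the Fact applies. Let $A(t)$ be the probability, discounted at rate $r_s$, that the buyer concedes by $t$. Put $D(t)=e^{-r_st}B(t)$ and $x=A+D$. Then $x(0)=1$ and $\dot x=-r_sD$.

Conceding just after $t$ gives type $j$ the payoff $qA+pD-\theta_jx$. This is at most $V_j$, with equality for the type who concedes at $t$. So if $T>0$, then $qA+pD=R(x)$ on $[0,T]$, that is,
\[
D=\frac{qx-R(x)}{q-p},\qquad A=\frac{R(x)-px}{q-p}.
\]
Substituting $dt=-dx/(r_sD)$ into the concession rates gives (\ref{path}), with $S(T)$ in place of $e_q$. If $T=0$, conceding just after time $0$ cannot pay more than $V_j$. Hence $(1-z)q+zp\le\hat p$, which says that $b_q(1)\le z$.

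An inflexible type $j$ gets $(q-\theta_j)A(T)$. If $b_q(1)>z$, this equals
\[
\frac{q-\theta_j}{q-p}\big(R(x_q)-px_q\big).
\]
Otherwise it equals $(1-z)(q-\theta_j)$, which for $q>\theta_j$ is at most $\frac{q-\theta_j}{q-p}(\hat p-p)$. The fraction is non-decreasing in $q$, $x_q$ is strictly decreasing in $q$, and $R(x)-px$ is strictly decreasing in $x$. So his payoff is positive and strictly increasing in $q>\theta_j$. The same holds if no used type is flexible, since then $T=0$.

Since $\Ps$ accumulates at $1$, no demand below $1$ is optimal for him. A demand outside $\Ps$ therefore reveals a flexible type, who concedes at once. For $q\in\Ps\cap(p,1)$ we get $S(T)=e_q$.
\end{proof}

The buyer's payoff after a demand $q$ is $1-q$, since she is willing to concede at the start. Rational sellers accept only if $\hat p=p$, and otherwise demand at least $\hat p$. If $m$ is the highest type demanding $q<1$, this and (\ref{race}) give
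\begin{equation}\label{basic}
W(p)\le1-\hat p+\varepsilon,\qquad e_q\Big(\frac{b_q(1)}{z}\Big)^{\kappa_1(q)}\le S(0)\le e_q\,z^{-\kappa_m(q)}.
\end{equation}

For the converse, choose a number $V_j\in[p-\theta_j,1-\theta_j]$ for every flexible type, used or not, and define $R$ from all of these. Let $N_j$ be the total mass that (\ref{path}) assigns to type $j$ over $q\in\Ps\cap(p,1)$. Prescribe the following play.
\begin{itemize}
\item After $q\in\Ps\cap(p,1]$ the buyer concedes as in Lemma \ref{L1}.
\item Flexible types demand and concede according to (\ref{path}), and the remaining mass $m_j-N_j$ accepts. Inflexible types demand $1$.
\item After $q\notin\Ps$, the buyer believes she faces type $1$ and never concedes, and flexible types concede at once.
\item If no type is flexible or the offer is outside $\Pb$, all types demand $1$ and the buyer concedes at once to any demand.
\end{itemize}
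These rules define $W(p)$, and $V_j$ for inflexible types.

\begin{Lemma}\label{L2}
All these quantities are continuous in the chosen numbers, $z\in(0,1]$ and $\pi$. Suppose each chosen $V_j$ maximizes $v\mapsto v(N_j-m_j)$ on its interval. Then the prescribed play is a continuation equilibrium in which each used type gets $V_j$ and no unused type can get more than $V_j$.
\end{Lemma}

\begin{proof}
The kinks of $R$ move continuously, and $b_q$ is continuous by (\ref{sandwich}). By (\ref{race}), the masses at $q$ are continuous functions of the values of $\max\{z,b_q\}$ at the kinks. The sums over $q$ are dominated by (\ref{basic}).

If $V_j=1-\theta_j$, then $R(x)\ge x$ on type $j$'s segment, so $N_j=0$. The hypothesis therefore implies $N_j\le m_j$, with equality unless $V_j=p-\theta_j$. By the formulas for $A$ and $D$, no demand and concession time gives a flexible type more than $V_j$, and the prescribed ones give $V_j$. Inflexible types prefer $q=1$ by the comparison in the proof of Lemma \ref{L1}. The buyer is indifferent on $[0,T]$ after $q<1$, and gets $0$ after $q=1$ whatever she does.
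\end{proof}

\section{Proof of Theorem 2}\label{appB}
\paragraph{Step 1.} This step sets up the limits. By a diagonal argument, each limit outcome is the limit of a single sequence of equilibrium outcomes along which $\varepsilon\to0$ and the following holds. There are finite sets $G_b\subset\Pb$ and $G_s\subset\Ps\setminus\{1\}$ that become dense in $[0,1]$, and whose points have weight at least $\varepsilon^{o(1)}$.

Pass to a subsequence on which the set of used types is constant and $a_j\equiv\lim\log\pi_j/\log\varepsilon\in[0,\infty]$ exists. Let $K$ be the highest type with $a_K=0$. He is used, although $\pi_K$ may vanish.

Offers in $G_b$ have $z\ge\varepsilon^{1+o(1)}$. If they converge to $p$ and the flexible types are $1,\dots,m$, then by (\ref{basic}) flexible types make demands above $1-\gamma(p-\theta_m)+o(1)$ with vanishing probability. So in the limit
\begin{equation}\label{guarantee}
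W\ge(\pi_1+\dots+\pi_m)\min\{1-p,\gamma(p-\theta_m)\}\qquad\text{for } p\in(\theta_m,\theta_{m+1}],
\end{equation}
where $\theta_{n+1}\equiv1$. In particular $W\ge1-p_n$, so the buyer makes no offer outside $\Pb$.

The \textit{state} of an offer consists of $p$, the exponent $\beta\equiv\log z/\log\varepsilon\in[0,\infty]$, the values $V_j$, and the discounted probabilities of trade $x_j$ of the used types. Since any type can imitate a used type,
\begin{equation}\label{mimic}
V_i\ge V_j+(\theta_j-\theta_i)x_j .
\end{equation}
Along a further subsequence, the distribution of the state under $\sigma$ converges weakly. Write $\E$ for expectation under the limit, and call the points of its support \textit{played states}. Each is a limit of states of optimal offers.

Offers with $\sigma(p)<\varepsilon^\delta\mu_b(p)$ have total probability at most $\varepsilon^\delta$, for any $\delta>0$. Hence $\beta\ge1$ in every played state. Optimal adoption gives $U\ge\E V_j-c_j$, with equality for used types.

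\paragraph{Step 2.} The next two lemmas hold in the limit along any sequence of offers whose states converge. They do not use optimal adoption. For $\beta>0$ and $a\in[0,1]$, let
\[
Q_j(a)\equiv\max\Big\{p,\ 1-\frac{(1-a)\gamma(p-\theta_j)^+}{\beta}\Big\}>\theta_j,\qquad Q_j\equiv Q_j(0).
\]
If $\beta=0$ and $p>\theta_j$, put $Q_j\equiv p$. The first lemma extends a deviation that PV use for the high-cost type.

\begin{Lemma}\label{L3}
Let $\beta>0$ and $0\le a\le\min\{1,a_j,\dots,a_n\}$. If no type below $j$ is used, then $V_j\ge Q_j(a)-\theta_j$. Otherwise, the highest used type $i<j$ satisfies
\begin{equation}\label{slope}
V_i-V_j\le(\theta_j-\theta_i)\frac{V_j}{Q_j(a)-\theta_j}.
\end{equation}
\end{Lemma}

\begin{proof}
By the Lipschitz property, $V_j\ge Q_j(a)-\theta_j$ implies (\ref{slope}). This covers the case $Q_j(a)=p$.

Otherwise take demands in $G_s$ converging to $q\in(\max\{p,\theta_j\},Q_j(a))$. Let $t$ be the time at which the types below $j$ finish conceding, with $t=0$ if none is present. Then $S(t)/e_q\le\varepsilon^{a-1-o(1)}$, so by (\ref{race})
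\[
B(t)\le z\,\big(S(t)/e_q\big)^{\gamma(p-\theta_j)^+/(1-q)}\to0 .
\]
By never conceding, type $j$ gets at least $A(t)(q-\theta_j)$. If $t=0$, then $A(t)\to1$, so $V_j\ge q-\theta_j$. If $t>0$, the last type $l<j$ to concede gets $A(t)(q-\theta_l)+o(1)$. Hence
\[
\frac{V_l}{q-\theta_l}\le\frac{V_j}{q-\theta_j}.
\]
Since $l\le i<j$, convexity gives the same inequality with $i$ in place of $l$. Let $q\uparrow Q_j(a)$.
\end{proof}

\begin{Lemma}\label{L4}
Let $\beta>0$ or $p>\theta_K$. With probability tending to one, type $K$ accepts or demands at most $Q_K+o(1)$. Hence $V_K\le x_K(Q_K-\theta_K)$.
\end{Lemma}

\begin{proof}
Assume $p>\theta_K$ and $\beta<\infty$, since otherwise $Q_K=1$. Let $a=\min\{1,a_{K+1},\dots,a_n\}>0$ and fix $\delta\in(0,a)$. For $q\in\Ps\cap(p,1)$, let $N_q$ be the mass of type $K$ at $q$, and let $H_q$ be $e_q$ plus the mass of higher types there. Call $q$ \textit{heavy} if
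\[
N_q>\varepsilon^{\delta-1}e_q\quad\text{and}\quad N_q>\varepsilon^{\delta-a}H_q .
\]
Since $\sum_qH_q\le\varepsilon^{a-o(1)}$, the other demands carry a mass of type $K$ that is at most $\varepsilon^{\delta-o(1)}=o(\pi_K)$.

Take heavy demands converging to $q$, with the same highest type $k\ge K$. By (\ref{race}),
\begin{align*}
\frac{1-q}{\gamma}\log\frac1z&\ge(p-\theta_K)\log\frac{N_q}{H_q}+(p-\theta_k)\log\frac{H_q}{e_q}\\
&=(\theta_k-\theta_K)\log\frac{N_q}{H_q}+(p-\theta_k)\log\frac{N_q}{e_q}.
\end{align*}
In the limit,
\begin{equation}\label{heavy}
\beta(1-q)/\gamma\ge(\theta_k-\theta_K)(a-\delta)+(p-\theta_k)(1-\delta).
\end{equation}
The right side is positive, so there are no heavy demands if $\beta=0$.

Suppose $k>K$. Then (\ref{heavy}) gives $q<q'\equiv Q_k(a)$. Since $N_q/H_q\to\infty$, (\ref{race}) shows that $B(t)\to0$ at the time $t$ when type $K$ finishes conceding. Let $A=\lim A(t)$. Then $V_K=A(q-\theta_K)$, so $A>0$. Also $V_k=A(q-\theta_k)$, and $V_i\ge A(q-\theta_i)$ for every $i<k$. Lemma \ref{L3} now gives, for some $i<k$,
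\[
V_k\ge A(q-\theta_i)\frac{q'-\theta_k}{q'-\theta_i}>A(q-\theta_k),
\]
a contradiction. So $k=K$, and (\ref{heavy}) gives $q\le1-(1-\delta)\gamma(p-\theta_K)/\beta$. Let $\delta\to0$.
\end{proof}

\paragraph{Step 3.} This step shows that (\ref{H}) forces the benchmark outcome. In a played state $\beta\ge1$, so $Q_1\ge p_1$, with equality only if $p=p_1$. By Lemma \ref{L3},
\begin{equation}\label{V1}
V_1\ge Q_1-\theta_1\ge p_1-\theta_1 .
\end{equation}

Suppose $K=1$, so that $\pi_1=1$ in the limit. Offers in $G_b$ converging to $p_1$ have $\beta\le1$ and hence $Q_1=p_1$. Lemma \ref{L4} gives $W\ge1-p_1$. Since $W+\E V_1\le1-\theta_1$, (\ref{V1}) shows that the outcome is the benchmark.

Suppose $K>1$. For $i<K$, optimal adoption and (\ref{mimic}) give $c_i-c_K\ge(\theta_K-\theta_i)\E x_K$. Thus $\E x_K\le\chi_K$. In a played state,
\[
Q_K\le\min\{1,Q_1+\gamma(\theta_K-\theta_1)\}\le q_K^*+Q_1-p_1 .
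\]
Lemma \ref{L4}, (\ref{V1}) and $x_K\le1$ then give
\[
V_1-V_K\ge Q_1-\theta_1-x_K(q_K^*-\theta_K+Q_1-p_1)\ge p_1-\theta_1-x_K(q_K^*-\theta_K).
\]
Taking expectations, $c_1-c_K\ge p_1-\theta_1-\chi_K(q_K^*-\theta_K)$. This contradicts (\ref{H}).

\paragraph{Step 4.} Suppose the limit outcome is the benchmark. By (\ref{V1}), almost every played state has $p=p_1$, and hence $Q_j\ge q_j^*$. Let $i$ be the highest used type below $j$. Optimal adoption and Lemma \ref{L3} with $a=0$ give
\[
c_i-c_j\le\E(V_i-V_j)\le(\theta_j-\theta_i)\frac{U+c_j}{q_j^*-\theta_j}.
\]
So (\ref{H}) holds weakly for every $j$.

\paragraph{Step 5.} For existence, let $\Pb$ be finite. Apply Kakutani's theorem to $\pi$, $\sigma$ and the numbers $V_j$ chosen for each offer. Let each $V_j$ respond as in Lemma \ref{L2}, let $\sigma$ maximize the average of $W(p)$, and let $\pi$ maximize the ex ante average of $V_j-c_j$. By Lemma \ref{L2}, a fixed point is an equilibrium unless an offer outside $\Pb$ is profitable. Inequality (\ref{guarantee}) rules this out when $\nu$ and then $\varepsilon$ are small. Limit outcomes exist by compactness. \qed

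\section{Proof of Theorem 1}\label{appC}
Here $n=2$ and $\gamma=1$. Since $\chi_2=c/\Delta$ and $q_2^*-\theta_1=\min\{2s_1,s_1+\Delta\}$, condition (\ref{H}) reads $c<\underline c$. This proves part 1.

From now on $c>\underline c$. The benchmark is not a limit outcome, so $K=2$ by Step 3 of Appendix \ref{appB}. In a played state, (\ref{mimic}) and Lemmas \ref{L3} and \ref{L4} give
\[
\Delta x_2\le V_1-V_2\le\frac{\Delta V_2}{Q_2-\theta_2}\le\Delta x_2 .
\]
Therefore
\begin{equation}\label{equal}
V_j=x_2(Q_2-\theta_j)\ \text{ for } j=1,2,\qquad V_1-V_2=\frac{\Delta V_1}{Q_2-\theta_1}.
\end{equation}
By (\ref{guarantee}),
\begin{equation}\label{floor}
W\ge\max\big\{s_2,\ \pi_1\min\{\Delta,s_1\}\big\}.
\end{equation}

\paragraph{Step 1.} Suppose $\pi_1<1$ in the limit. I first classify the played states without using optimal adoption.

If $Q_2<1$, I claim that $x_2=1$. Suppose not. Then type $1$ is used by Lemma \ref{L3}, both types are flexible, and the kink $\hat x=(V_1-V_2)/\Delta$ of $R$ tends to $x_2$. Type $2$ does not accept, since $V_2>V_1-\Delta\ge p-\theta_2$. By Lemma \ref{L1} his demands exceed $R(\hat x)/\hat x$, which tends to $Q_2$. By Lemma \ref{L4} they converge in probability to $Q_2$. At such demands,
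\[
q\xi-R(\xi)\to(Q_2-\theta_1)(\xi-x_2)\quad\text{for }\xi\in(x_2,1].
\]
So the integral in (\ref{path}) over $[\hat x,1]$ diverges. The total mass at these demands is then an unbounded multiple of the mass of type $2$, which is impossible.

Thus a state with $Q_2<1$ has $V_1-V_2=\Delta$ and $W\le1-Q_2\le s_2$. By (\ref{floor}), $W=s_2$ and $V_2=s_2$. Call it a \textit{pooling} state.

If $Q_2=1$, then by (\ref{equal}) the buyer earns nothing from type $2$. Also $p\le\theta_2$ or $Q_1=1$. Hence
\[
W\le\pi_1(2s_1-V_1)\le\pi_1(1-Q_1)\le\pi_1\min\{\Delta,s_1\}.
\]
By (\ref{floor}), $\pi_1>0$ and these are equalities. Then (\ref{equal}) gives $V_1-V_2=c^*$ and $V_2=2s_2c^*/\Delta$. Call this a \textit{screening} state.

Now use optimal adoption. Since $\E(V_1-V_2)\le c<\Delta$, screening states occur. So $\pi_1>0$ and $\E(V_1-V_2)=c$. Since $c\ne c^*$, pooling states occur too, with probability $(c-c^*)/(\Delta-c^*)$. This forces $c>c^*$ and $\pi_1\min\{\Delta,s_1\}=s_2$, hence $\Delta>s_2$. It also gives (\ref{under}).

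Conversely, let $\Delta>s_2$ and $c>c^*$. Repeat Step 5 of Appendix \ref{appB} with $\pi_1$ confined to $[\pi^*-\eta,\pi^*+\eta]\subset(0,1)$. Along fixed points at the lower end, all played states are pooling, so the gain from adoption tends to $\Delta>c$. At the upper end they are all screening, so it tends to $c^*<c$. Both contradict the seller's constrained optimality. So for small $\nu$ and $\varepsilon$ the constraint is slack, and the fixed point is an equilibrium. This proves part 2.

\paragraph{Step 2.} Suppose $\pi_1=1$ in the limit. Both types are used, so $\E(V_1-V_2)=c$. Put $w=2s_1-V_1$. In every played state, feasibility and (\ref{V1}) give
\[
W\le w\le1-Q_1\le\min\{1-p,s_1\}.
\]
Moreover $\E w=W+\Lambda$. Since the outcome is not the benchmark, $W<s_1$. By (\ref{floor}), $\Delta<s_1$ and $W\ge\max\{s_2,\Delta\}$.

Since $\beta\ge1$, we have $Q_2\le Q_1+\Delta\le1-w+\Delta$. Also $Q_2\ge\min\{1,1+\theta_2-p\}\ge\theta_2+w$, where I use $\theta_2+s_1<1$. By (\ref{equal}),
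\[
g^-(w)\le V_1-V_2\le g^+(w),\qquad
g^-(w)\equiv\frac{\Delta(2s_1-w)}{2s_1-w+\Delta},\quad g^+(w)\equiv\frac{\Delta(2s_1-w)}{\Delta+w}.
\]
Both functions are decreasing, $g^-$ is concave, $g^+$ is convex, and both equal $\underline c$ at $s_1$. So $(w,V_1-V_2)$ lies in the triangle $\mathcal T_W$ with vertices
\[
(s_1,\underline c),\qquad(W,g^-(W)),\qquad(W,g^+(W)).
\]
Its expectation $(W+\Lambda,c)$ lies there too. This says that $\Lambda\ge0$ and
\[
\frac{g^-(W)-c}{g^-(W)-\underline c}\le\frac{\Lambda}{s_1-W}\le\frac{g^+(W)-c}{g^+(W)-\underline c}.
\]
These inequalities are (\ref{polygon}), because
\[
g^-(W)-\underline c=\frac{\Delta^2(s_1-W)}{(s_1+\Delta)(2s_1-W+\Delta)},\qquad
g^+(W)-\underline c=\frac{\Delta(2s_1+\Delta)(s_1-W)}{(s_1+\Delta)(\Delta+W)}.
\]

The upper bound in (\ref{polygon}) is non-negative exactly when $g^+(W)\ge c$, which requires $W<s_1$. So the polygon is empty if $\Delta\ge s_1$. If $\Delta<s_1$ and $W<s_1$, the upper bound strictly exceeds the lower one. Since $g^+(s_2)=\Delta$ and $g^+(\Delta)=s_2$, the polygon has interior points if $c<\overline c$ and is empty if $c>\overline c$.

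\paragraph{Step 3.} It remains to attain the polygon. Let
\[
w(p)\equiv\min\{p-\theta_1,1-p\},\qquad g(p)\equiv\frac{\Delta(2s_1-w(p))}{1-p+\Delta}.
\]
Then $g(p)=g^-(w(p))$ for $p\le p_1$ and $g(p)=g^+(w(p))$ for $p\ge p_1$. Appendix \ref{appD} proves the following.

\begin{Lemma}\label{L5}
Suppose $w(p)>w(p')>\max\{s_2,\Delta\}$, $g(p)\ne g(p')$, and $c=\rho_0g(p)+(1-\rho_0)g(p')$ with $\rho_0\in(0,1)$. Then some limit outcome has $\pi_1=1$, $W=w(p')$ and $\Lambda=\rho_0\big(w(p)-w(p')\big)$.
\end{Lemma}

The set of limit outcomes is closed, so it suffices to attain an interior point of the polygon. For such a point, $X=(W+\Lambda,c)$ is interior to $\mathcal T_W$.

Suppose $c>g^-(W+\Lambda)$. The ray from $(W,g^+(W))$ through $X$ leaves the triangle through its lower side, which lies under the graph of $g^-$. So it meets that graph at some $w\in(W+\Lambda,s_1)$. Apply Lemma \ref{L5} with $p'=1-W$ and $p=\theta_1+w$.

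Otherwise $c\le g^-(W+\Lambda)<g^+(W+\Lambda)$. The ray from $(W,g^-(W))$ through $X$ likewise meets the graph of $g^+$ at some $w\in(W+\Lambda,s_1)$. Take $p'=\theta_1+W$ and $p=1-w$. In both cases $g(p')>c$, so $g(p)\neq g(p')$. \qed

\section{Proofs of Lemma 5 and Theorem 3}\label{appD}
Both results use one construction, with $\gamma=1$ and $n\in\{2,3\}$. When all types are used and flexible, the kinks of $R$ are
\[
\hat x_j=\frac{V_{j-1}-V_j}{\theta_j-\theta_{j-1}},\qquad j\ge 2.
\]
Put $\hat x_1=1$ and $B_j(q)=b_q(\hat x_j)$. The next lemma describes play when the highest type is rare.

\begin{Lemma}\label{L6}
Fix an offer $p>\theta_n$ and a perturbation in which $1$ is the only accumulation point of $\Ps$. Let $\varepsilon\to0$ with $z=\zeta\varepsilon^\beta$ and $\pi_n=y\varepsilon^a$. Here $\beta>0$ and $a\in(0,1)$ are fixed, and $\zeta,y,\pi_1,\dots,\pi_{n-1}$ have positive finite limits. Put
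\[
\overline q=1-\frac{(1-a)(p-\theta_n)}{\beta},\qquad\underline q=\overline q-\frac{a(p-\theta_{n-1})}{\beta}.
\]
Suppose $\overline q\notin\Ps$, and that the largest $q\in\Ps$ below $\overline q$ exceeds $p$. Then:
\begin{enumerate}
\item Type $n$ eventually makes no demand below $q$, demands above $q$ carry vanishing mass, and $\hat x_n=V_{n-1}/(q-\theta_{n-1})+o(1)$.
\item With $h=\frac{p-\theta_n}{p-\theta_{n-1}}$, the mass of types $n-1$ and $n$ at $q$ is
\begin{equation}\label{mass}
(1+o(1))\,y^{1-h}\mu_s(q)^h\Big(\frac{B_{n-1}(q)}{\zeta}\Big)^{\kappa_{n-1}(q)}\varepsilon^{\beta(q-\underline q)/(p-\theta_{n-1})}.
\end{equation}
\item If $q>\underline q$, the total mass at $q$ vanishes. If $q<\underline q$, then $\hat p\to q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The mass of type $n$ at a demand $\tilde q<1$ is $e_{\tilde q}\big[(B_n(\tilde q)/z)^{\kappa_n(\tilde q)}-1\big]^+$, and $\beta\kappa_n(\overline q)=1-a$. Hence demands above $q$ carry a mass $o(\pi_n)$ of type $n$. Since his mass at $q$ is at most $\pi_n$, we also get $B_n(q)\to0$.

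By (\ref{mimic}), $\hat x_n\ge x_n\ge V_n\ge p-\theta_n$. So (\ref{sandwich}) gives $\liminf R(\hat x_n)/\hat x_n\ge q$. Type $n$ therefore neither accepts nor demands less than $q$, and almost all of his mass is at $q$. This requires $R(\hat x_n)/\hat x_n<q$, so the ratio tends to $q$. The formula for $\hat x_n$ follows. By (\ref{sandwich}), $B_n(\tilde q)$ is bounded away from zero on demands above $q$. By (\ref{race}), their total mass vanishes.

At $q$ we have $B_n=(1+o(1))z(\pi_n/e_q)^{1/\kappa_n}$. Types $n-1$ and $n$ have mass $(1+o(1))\pi_n(B_{n-1}/B_n)^{\kappa_{n-1}}$ there. Since $\kappa_{n-1}/\kappa_n=h$, this is (\ref{mass}).

The total mass at $q$ is (\ref{mass}) if $n=2$, and (\ref{mass}) times $(B_1/B_2)^{\kappa_1}$ if $n=3$. Since $\kappa_1<\kappa_2$, it vanishes when $q>\underline q$.

If $q<\underline q$, then $B_{n-1}(q)\to0$. For $n=3$, the argument above then places almost all of type $2$ at $q$. So $B_1/B_2$ is bounded, and $B_1(q)\to0$ as well. In both cases $\hat p\to q$.
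\end{proof}

\paragraph{Step 1.} This step chooses the perturbation. Fix offers $p,p'$ with
\[
w(p)>w(p')>\max\{s_n,\theta_n-\theta_1\}.
\]
Both lie in $(\theta_n,p_n)$. For $n=2$ they are the offers in Lemma \ref{L5}. For $n=3$, take any $p_2<p<p'<p_3$.

Take a finite $\Pb$ containing $p$ and $p'$. Take a set $\Ps$ that accumulates only at $1$, contains $q'\equiv1+\theta_n-p'$, and omits $1+\theta_n-p$. Let the mesh $\nu$ be small. Choose $\delta\in(0,\nu)$ so that
\[
1-\frac{\tilde p-\theta_n}{1-\delta}\notin\Ps\cup\{1+\theta_n-p\}\qquad\text{for all }\tilde p\in\Pb\cap(\theta_n,p_n).
\]
This excludes only countably many $\delta$. Then choose a small $a\in(0,\nu)$ and add to $\Ps$ the demand
\[
q\equiv1+\theta_n-p-a(\theta_n-\theta_{n-1}).
\]
For small $a$, the interval $[\underline q,\overline q]$ of Lemma \ref{L6} has these properties:
\begin{itemize}
\item For $p$ and $\beta=1$, its only point in $\Ps$ is $q=\underline q$.
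\item For $p'$ and $\beta=1$, its only point in $\Ps$ is $q'$, which is interior.
\item For each $\tilde p\in\Pb\cap(\theta_n,p_n)$ and $\beta=1-\delta$, it contains no point of $\Ps$.
\end{itemize}
Give the points of both sets any positive weights.

\paragraph{Step 2.} This step sets up a fixed point. By Kakutani's theorem, a continuous map $F$ on a product of compact intervals has a point where each coordinate $i$ satisfies one of three conditions: $F_i=0$; or $F_i>0$ at the upper end; or $F_i<0$ at the lower end. Use the following coordinates.
\begin{enumerate}
\item The numbers $V_j$ of Lemma \ref{L2} for each offer, with $F=N_j-m_j$.
\item The probability $\sigma(\tilde p)\in[0,\varepsilon^\delta]$ of each $\tilde p\in\Pb\setminus\{p,p'\}$, with $F=W(\tilde p)-W(p')$.
\item A number $M$ in a small interval around $M_0\equiv\frac{w(p)-w(p')}{w(p)-(p-\theta_n)}\in(0,1)$, with $F=W(p)-W(p')$.
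\item A vector $t\in\mathbb R^{n-1}$ in a small box around $t_0$, with $F=t_0-\Phi^{-1}(\Gamma)$. Its first entry is $\rho=\sigma(p)$. The vector $\Gamma$ lists the ex ante averages of $V_j-V_{j+1}$, and $\Phi$ is an invertible affine map with $\Phi(t_0)=(c_j-c_{j+1})_{j<n}$.
\end{enumerate}
The offer $p'$ receives the remaining probability. The ranges of $M$ and $t$ are fixed before $\nu$. Steps 3 and 4 specify $\Phi$, and specify $\pi$ as a continuous function of $(M,t)$ with $\pi_n=y\varepsilon^a$.

By Lemma \ref{L2}, a fixed point gives a continuation equilibrium after every offer. I will show that, along any convergent sequence of fixed points with $\varepsilon\to0$,
\begin{equation}\label{target}
W(p')=w(p'),\qquad W(p)=(1-M)w(p)+M(p-\theta_n),\qquad\Gamma=\Phi(t),
\end{equation}
each up to an error $O(\nu)+o(1)$. Granting this, $M$ and $t$ are interior and within $O(\nu)+o(1)$ of $M_0$ and $t_0$. So the buyer is exactly indifferent between $p$ and $p'$, and the seller is exactly indifferent among the technologies.

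It remains to rule out the other offers. For any offer $\tilde p>\theta_1$ with $z$ of order $\varepsilon^\beta$, the lower bound on $S(0)$ in (\ref{basic}) forces $b_{\tilde q}(1)\to0$ whenever $\beta\kappa_1(\tilde q)>1$. Hence
\begin{equation}\label{phat}
\hat p\ge\max\Big\{\tilde p,\,1-\frac{\tilde p-\theta_1}{\beta}\Big\}-O(\nu)-o(1).
\end{equation}
Suppose $\sigma(\tilde p)=\varepsilon^\delta$, so that $\beta=1-\delta$. Up to $O(\nu)+o(1)$, the payoff $W(\tilde p)$ is bounded as follows.
\begin{itemize}
\item If $\tilde p\le\theta_1$, it is zero.
\item If $\theta_1<\tilde p\le\theta_n$, it is at most $\theta_n-\theta_1$, by (\ref{basic}) and (\ref{phat}).
\item If $\theta_n<\tilde p<p_n$, it is at most $\tilde p-\theta_n<s_n$. This follows from part 3 of Lemma \ref{L6}, or from $\hat p\ge\tilde p$ if $\Ps$ has no point in $(\tilde p,\overline q)$.
\item If $\tilde p\ge p_n$, it is at most $s_n$.
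\end{itemize}
In every case $W(\tilde p)<W(p')$, so $\sigma(\tilde p)$ is not at its upper end. Hence $W(\tilde p)\le W(p')$, with equality if $\sigma(\tilde p)>0$. Offers outside $\Pb$ pay at most $\varepsilon$. The fixed point is therefore an equilibrium.

\paragraph{Step 3.} This step proves Lemma \ref{L5}. Let $n=2$, $t=\rho$, $t_0=\rho_0$ and $\Phi(\rho)=\rho g(p)+(1-\rho)g(p')$. Define $y$ by
\[
y^{1-h}\mu_s(q)^h\Big(\frac{B^*\rho}{\mu_b(p)}\Big)^{\kappa_1(q)}=M,\qquad B^*\equiv\frac{q-1+w(p)}{q-p}.
\]
After $p$, (\ref{mass}) shows that the mass at $q$ is $M(B_1(q)/B^*)^{\kappa_1(q)}+o(1)$. By (\ref{phat}), $\hat p\ge1-w(p)-O(\nu)$, so this mass is at most $M+O(\nu)<1$.

Demands strictly between $1-w(p)$ and $q$ are made only by type $1$ and have $\kappa_1<1$. By (\ref{basic}) their mass vanishes, as does the mass above $q$. The remaining sellers thus accept or demand at most $1-w(p)$, which forces $\hat p\le1-w(p)$.

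Up to $O(\nu)+o(1)$, the mass at $q$ is therefore $M$, the other sellers leave the buyer $w(p)$, and $V_1=\hat p-\theta_1=2s_1-w(p)$. Part 1 of Lemma \ref{L6} gives $V_1-V_2=g(p)$. After $p'$ the mass at $q'$ vanishes, and the same argument gives $W(p')=w(p')$ and $V_1-V_2=g(p')$.

This proves (\ref{target}). Letting $\varepsilon\to0$ and then $\nu\to0$ gives the stated outcome. \qed

\paragraph{Step 4.} This step proves Theorem \ref{T3}. Let $n=3$, $\Delta_j=\theta_{j+1}-\theta_j$ and $t=(\rho,u)$. Put
\[
\Phi(\rho,u)=\Big(\Delta_1(1-u),\ \ \Delta_2\frac{\rho(p-\theta_2)+\Delta_1u}{1-p+\Delta_2}+\Delta_2\frac{(1-\rho)(p'-\theta_2)}{1-p'+\Delta_2}\Big).
\]
This affine map is invertible, because $(p-\theta_2)/(1-p+\Delta_2)$ is strictly increasing in $p$. That ratio is below $1$ for $p<p_3$.

Let $t_0$ range over the open set where $\rho\in(0,1)$ and $u/\rho>0$ is small, and set $(c_1-c_2,c_2)=\Phi(t_0)$. These adoption costs form an open set. They satisfy $0<c_1-c_2<\Delta_1$ and $0<c_2<\Delta_2$, so technology $1$ is uniquely efficient.

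Write $\kappa_j=\kappa_j(q)$ and $x=1-u/\rho$, and let
\[
B^*\equiv\Big(\frac{(q-\theta_1)x-(p-\theta_1)}{q-p}\Big)^{\frac{p-\theta_1}{q-\theta_1}}\in(0,1).
\]
This is the value of $B_2(q)$ when $\hat p=p$ and $\hat x_2=x$. Define $\pi_2$ and $y$ by
\[
\pi_2=M(B^*)^{\kappa_1}=y^{1-h}\mu_s(q)^h\Big(\frac{B^*\rho}{\mu_b(p)}\Big)^{\kappa_2}.
\]

Consider the limit after $p$. Demands below $q$ are made only by types $1$ and $2$. Since $p>p_2$, they have $\kappa_2(\cdot)<1$ and carry vanishing mass. So almost every seller accepts or demands $q$.

By (\ref{mass}), the mass of type $2$ at $q$ is $\pi_2(B_2/B^*)^{\kappa_2}$, so $B_2\le B^*$. The total mass at $q$ is
\[
M(B_2/B^*)^{\kappa_2-\kappa_1}B_1^{\kappa_1}\le M<1 .
\]
Some sellers therefore accept, which gives $\hat p=p$ and $B_1=1$. Since $B_2<1$, we have $\hat x_2<1$, and type $2$ does not accept. Hence $B_2=B^*$, $\hat x_2=x$, and the mass at $q$ is $M$. It follows that $V_1=p-\theta_1$ and $V_2=p-\theta_2+\Delta_1(1-x)$.

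After $p'$ the mass at $q'$ vanishes as well. Types $1$ and $2$ then accept, and $V_j=p'-\theta_j$ for $j=1,2$. After each offer, part 1 of Lemma \ref{L6} gives $V_2-V_3$ in terms of $V_2$. Averaging proves (\ref{target}).

Letting $\varepsilon\to0$ and then $\nu\to0$ gives a limit outcome with $\pi_3=0$ and $\pi_2=M_0(B^*)^{\kappa_1}>0$. \qed

\begin{thebibliography}{9}
\bibitem{AG} Abreu, D. and F. Gul (2000). ``Bargaining and Reputation,'' \textit{Econometrica}, 68, 85--117.
\bibitem{APS} Abreu, D., D. Pearce and E. Stacchetti (2015). ``One-Sided Uncertainty and Delay in Reputational Bargaining,'' \textit{Theoretical Economics}, 10, 719--773.
\bibitem{F} Fanning, J. (2023). ``Outside Options, Reputations, and the Partial Success of the Coase Conjecture,'' working paper.
\bibitem{GH} Grossman, S. and O. Hart (1986). ``The Costs and Benefits of Ownership: A Theory of Vertical and Lateral Integration,'' \textit{Journal of Political Economy}, 94, 691--719.
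\bibitem{G} Gul, F. (2001). ``Unobservable Investment and the Hold-Up Problem,'' \textit{Econometrica}, 69, 343--376.
\bibitem{PV} Pei, H. and M. Vairo (2022). ``Reputational Bargaining and Inefficient Technology Adoption,'' arXiv:2201.01827. Theorem and lemma numbers refer to the revised version.
\end{thebibliography}
\end{document}
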